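# Traveling waves do not pick the winner in spatial evolutionary games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider three strategy games on $\mathbb Z^d$, $d\ge3$, with payoff matrix $\mathbf 1+wG$ and Birth-Death or Death-Birth updating. Durrett conjectured that when the replicator equation has two attracting fixed points, the winner for small $w$ is given by the direction of the traveling wave joining them. We disprove this. For an open set of games the replicator equation is bistable, a wave joining the two attractors exists, and every such wave moves in favor of a pure strategy. Nevertheless, all three strategies coexist for every small $w$. They also coexist in an open set of games where the pure strategy attracts almost every orbit. The proof rests on a general persistence criterion that needs neither monotonicity nor a Lyapunov function.

*AMS subject classification:* 60K35, 92D15.

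## 1 Introduction

Durrett and Levin [7] proposed that the fate of a stochastic spatial model can be read from its mean-field equations. An attracting interior fixed point should give coexistence. If there are two attractors, the one that advances along a traveling wave should win. See [5] for a survey. The second rule has been proved in cases where the PDE has a comparison principle [8, 9].

Evolutionary games with small selection are a natural test. The rescaled process converges to a reaction diffusion equation [2], whose reaction term is the replicator equation of a modified game $H$ [6, 16]. We describe our examples in terms of $H$.

**Example 1.1. A coordination game.** Suppose that the payoff of strategy 1 exceeds that of strategy 2 by $au_1-bu_2$, where $u_i$ is the frequency of $i$ and $0<a<b$. Both pure strategies are attracting. The wave between them moves in favor of strategy 2 [13], and the 2's take over in the spatial game [2, 6]. Here the rule is correct.

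Durrett [6] singled out the bistable case with three strategies as probably the most important problem left open by his work, and conjectured that the same rule applies. We will show that it fails for the next game.

**Example 1.2. Adding a free rider.** Suppose that, after row 2 is subtracted from every row, $H$ is
$$
\begin{pmatrix} a&-b&\alpha\\ 0&0&0\\ -k&\beta&-\gamma\end{pmatrix}. \tag{1.1}
$$
Call the game *admissible* if
$$
|a-3|,\ |b-4|,\ |k-5|<\omega,\qquad 0<\alpha,\beta,\gamma<\omega,\qquad \alpha\beta>b\gamma,
$$
where $\omega$ is a sufficiently small absolute constant. Strategies 1 and 2 play the game in Example 1.1. The 3's slowly invade the 2's, the resulting mixture can be invaded by 1's, and 1 dominates 3.

One may think of defectors, reciprocators and unconditional cooperators. Cycles among those types are known when mutation resupplies lost strategies [14]. Here there is no mutation, and a population of 1's resists every small invasion. It is also known that dominance by traveling waves can be intransitive [11], but that is a statement about the PDE and does not produce a stationary distribution.

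## 2 Overview

Let $p$ be a symmetric finite range kernel on $\mathbb Z^d$, $d\ge 3$, with $p(0)=0$ and covariance a multiple of the identity. To simplify the lattice geometry we assume that $p$ charges the nearest neighbors. The fitness of $x$ is $1+w\pi(x)$, where
$$
\pi(x)=\sum_y p(y-x)G(\xi(x),\xi(y)).
$$
Under Birth-Death updating, $x$ copies $y$ at rate $p(y-x)(1+w\pi(y))$. Under Death-Birth updating, these rates are normalized to have sum 1 over $y$. In both cases $G\mapsto H$ is a linear bijection, so the admissible games form a nonempty open set of matrices $G$.

Put $g_i(u)=(Hu)_i-u\cdot Hu$ and $\phi_i(u)=u_ig_i(u)$. The replicator equation is $u'=\phi(u)$, and the limiting PDE is
$$
\partial_tu=\Delta u+\phi(u). \tag{2.1}
$$
Write $\mathbf e_i$ for the pure states. An admissible game has one interior fixed point,
$$
u^*\ \propto\ (\alpha\beta-b\gamma,\ \alpha k-a\gamma,\ bk-a\beta).
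$$
A *wave with speed $v$* is a solution $U(x_1-vt)$ of (2.1), with values in the simplex, such that $U(-\infty)=\mathbf e_1$ and $U(\infty)=u^*$. Thus $v>0$ means that the 1's advance. Let
$$
\Theta=a\beta(\alpha+\gamma)-b\gamma(a+k).
$$

**Theorem 2.1.** *Let the game be admissible. Then $\mathbf e_1$ is locally attracting, and the following hold.*

(i) *If $\Theta<0$, then $u^*$ is locally attracting too, and almost every orbit converges to $\mathbf e_1$ or $u^*$.*

(ii) *If $\Theta>0$, almost every orbit converges to $\mathbf e_1$.*

(iii) *A wave exists, and every wave has $v>0$.*

Both signs occur. With $(a,b,k)=(3,4,5)$ and $\alpha=\beta$ small, $\gamma=\beta^2/5$ gives $\Theta<0$ and $\gamma=\beta^2/20$ gives $\Theta>0$. In either case the mean-field equations predict that the 1's take over. Our main result says that they do not.

**Theorem 2.2.** *Let the game be admissible, with either update rule. There is $w_0>0$ such that for $0<w<w_0$ the spatial game has a translation invariant stationary distribution that concentrates on configurations with infinitely many 1's, 2's and 3's. Moreover, starting from any translation invariant product measure with three positive densities,*
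$$
\inf_{t\ge0}\mathbb P(\xi_t(0)=i)>0,\qquad i=1,2,3.
$$

The methods of [4, 6, 8] use a set of density profiles that the PDE keeps away from the boundary of the simplex. Here no repelling function exists, and when $\Theta>0$ almost all spatially constant solutions tend to $\mathbf e_1$. The proof therefore has to use the noise.

The heuristic that a few survivors recolonize after a crash goes back to [7]. We make it rigorous as follows. Before a type disappears from a large ball, it is reduced to one individual. With a tiny probability that individual founds a droplet, which then spreads through the ball. This probability hardly depends on the size of the ball, while the gain grows with it.

Section 3 sets up the process, with proofs postponed to Section 8. Section 4 proves Theorem 2.1. Section 5 contains a percolation lemma. Section 6 proves the persistence criterion, which holds for any number of strategies. Section 7 applies it four times to obtain Theorem 2.2.

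Two questions remain open.

- Our games have an unstable fixed point on an edge. The wave rule may still be correct for Examples 7.2B and 7.3B of [6], which have none.
- Our lower bounds depend on $w$. We do not know the limits of the stationary densities as $w\to0$.

## 3 Voter model perturbations

In this section the number of strategies is arbitrary. Put $w=\varepsilon^2$. Site $x$ copies $y$ at rate $p(y-x)(1+\varepsilon^2\psi(x,y,\xi))$. For Birth-Death updating $\psi=\pi(y)$, and for Death-Birth updating
$$
\psi=\pi(y)-\sum_{y'}p(y'-x)\pi(y')+O(\varepsilon^2).
$$
Thus $\psi$ depends only on sites within two steps of $x$, and $|\psi|\le M$ for a constant $M$. We assume $\varepsilon^2M<1$.

From now on, time is sped up by $\varepsilon^{-2}$. Space is scaled by a constant multiple of $\varepsilon$, chosen so that the random walk generator $\mathcal L_\varepsilon$ converges to $\Delta$. We regard $\xi^i_t(x)=1(\xi_t(x)=i)$ as a piecewise constant function on $\mathbb R^d$. Balls $B(x,r)$ are open.

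**Construction.** Place *voter marks* from $y$ into $x$ at rate $\varepsilon^{-2}(1-\varepsilon^2M)p$, and *selection marks* at rate $2Mp$. At a voter mark, $x$ copies $y$. At a selection mark, it does so with probability $(M+\psi)/2M$, as decided by a uniform label on the mark. The initial state and the marks generate the filtration $\mathcal F_t$.

An *influence line* runs backwards in time. It follows voter marks, and at a selection mark it may stay or move to any site within two steps. The ancestral line of an individual is one of its influence lines. The set of sites reached is dominated by a branching random walk with bounded branching rate, as in [2].

Let $d_n$ be the diameter of a line during its $n$th unit of time. The many-to-one formula shows that the lines started from one site satisfy
$$
\mathbb E\sum_{\text{lines}}\exp\Big(\mu\sum_{n=1}^Nd_n\Big)\le C_\mu^N\quad\text{for all }\mu\ge0, \tag{3.1}
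$$
with $C_\mu$ independent of $\varepsilon$.

For fixed $\varepsilon$ we may also sum over the marks into the starting site. So there is $V\ge1$ such that, for the lines started from one site during one unit of time,
$$
\mathbb P(\text{some line moves distance }\rho\text{ within time }t)\le Ce^{-\rho/2},\qquad t\ge1,\ \rho\ge Vt. \tag{3.2}
$$

Suppose that $A$ concerns the process in a ball during $[0,t]$. Let $N$ be the event that an influence line from this region gets to distance $\rho$ from the ball. Then $A\cup N$ and $A\setminus N$ depend only on the initial state and the marks within distance $\rho$ of the ball. We call this *localization*.

**The modified game.** The drift of $\xi^i(x)$ is $\mathcal L_\varepsilon\xi^i(x)+\Phi_i(x,\xi)$, where, up to $O(\varepsilon^2)$,
$$
\Phi_i(0,\xi)=\mathbb E\big[(\xi^i(y_2)-\xi^i(y_1))\,G(\xi(y_2),\xi(y_3))\big].
$$
With independent steps $v_j$, the triple $(y_1,y_2,y_3)$ is $(0,v_1,v_1+v_2)$ for Birth-Death and $(v_1,v_2,v_2+v_3)$ for Death-Birth updating.

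Run coalescing walks from the three points forever, and give the resulting classes independent types with law $u$. The mean of $\Phi_i$ is then $\phi_i(u)$, with
$$
H_{ij}=q_1G_{ij}+q_2(G_{ii}-G_{jj})+q_3(G_{ij}-G_{ji}).
$$
Here $q_1>0$ is the probability of no coalescence, $q_2$ is the probability that only $y_2,y_3$ coalesce, and $q_3$ is the probability that only $y_1,y_3$ do. Up to the factor $q_1$, this is the modified game of [6]. One recovers the symmetric part of $G$ from $H$, and then its antisymmetric part. Hence the map is bijective.

We need three facts, each uniform in the initial configuration. The first is a version of the limit theorem in [2].

**Lemma 3.1.** *Let $u$ solve (2.1) with $u_i(0)=\xi^i_0$. For every $t\ge0$ and $f\in L^1(\mathbb R^d)$, $\int f(\xi^i_t-u_i(t))\to0$ in probability as $\varepsilon\to0$, uniformly in $\xi_0$.*

**Lemma 3.2.** *Given $\mu\ge0$ and $\zeta>0$, there are $\tau>0$, with $1/\tau$ an integer, and $\eta_0>0$ such that the following holds for small $\varepsilon$. Let $\mathcal D$ be the set of descendants at time $\tau$ of a type $i$ individual at the origin. For every unit vector $\nu$,*
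$$
\mathbb E\sum_{x\in\mathcal D}e^{\mu\nu\cdot x}\le\exp\{(\mu^2+\max g_i+\zeta)\tau\}.
$$
*If $\int_{B(0,1)}(1-\xi_0^1)\le\eta_0$, then $\max g_i$ may be replaced by $g_i(\mathbf e_1)$.*

**Lemma 3.3.** *Let $v>2\sqrt{\max g_i}$ and let $\varepsilon$ be small. The probability that a type $i$ individual outside $B(x,\rho+D)$ has a descendant in $B(x,\rho)$ by time $D/v$ is at most $C(1+\rho)^de^{-cD}$.*

In the last lemma, and in Sections 6 and 7, unnumbered constants $C,c$ may depend on $\varepsilon$.

## 4 The ODE and its traveling waves

The *base game* is (1.1) with $(a,b,k)=(3,4,5)$ and $\alpha=\beta=\gamma=0$. For it,
$$
g_2=u_1(-3u_1+4u_2+5u_3)\le u_1(5-8u_1)\le\tfrac{25}{32},\qquad g_3=g_2-5u_1\le-8u_1^2. \tag{4.1}
$$
Recall that the equation $z_t=z_{xx}+\Lambda z(1-z)(z-z_0)$ has wave speed $\sqrt{\Lambda/2}\,(1-2z_0)$. For small $\omega$, admissible games have the following properties.

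**(P1)** $2\sqrt{\max g_2}<1.8$, $\ 2\sqrt{\max g_3}<1/2000$, and $g_3(\mathbf e_1)<-7$.

**(P2)** On the $1,2$ edge, $\phi_2=(a+b)u_2(1-u_2)(u_2-\frac a{a+b})$, and this cubic has speed greater than $1/4$. On the $1,3$ edge, $\phi_1\ge(a+k)u_1(1-u_1)(u_1-10^{-3})$, and this cubic has speed greater than $1.97$.

**(P3)** $g_1(\mathbf e_3)=\alpha+\gamma>0$ and $g_2(\mathbf e_3)=\gamma>0$.

**(P4)** Let $q=\beta/(\beta+\gamma)$. On the $2,3$ edge, $g_3=u_2(\beta u_2-\gamma u_3)>0$ if $u_3<q$, and $g_1\ge\alpha u_3-bu_2>0$ if $u_3\ge q$.

Note also that $u^*\to\mathbf e_3$ as $\omega\to0$.

### 4.1 The replicator equation

After a time change, $x=u_1/u_2$ and $y=u_3/u_2$ satisfy
$$
x'=x(ax-b+\alpha y),\qquad y'=y(\beta-kx-\gamma y).
$$
Put $D=\alpha k-a\gamma>0$. The Jacobian at the interior fixed point has positive determinant and trace $\Theta/D$. The other fixed points, $(0,0)$, $(0,\beta/\gamma)$ and $(b/a,0)$, are saddles.

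We use the standard Dulac function [12], namely $x^{m-1}y^{n-1}$ with $m=\gamma(a+k)/D$ and $n=a(\alpha+\gamma)/D$. It is integrable on bounded sets, and the divergence of the vector field with respect to this density is the constant $\Theta/D$. So if $\Theta\ne0$, there is no bounded invariant open set. In particular there is no closed orbit and no closed cycle of orbits. By the Poincaré–Bendixson theorem, bounded orbits converge.

The coordinate $y$ is always bounded. Once $x>b/a$, it increases to infinity and $u\to\mathbf e_1$. Finally, $g_2(\mathbf e_1)$ and $g_3(\mathbf e_1)$ are negative. This proves (i) and (ii) of Theorem 2.1. Bistability between a vertex and an interior point goes back to Zeeman [18].

### 4.2 Existence of a wave

A wave solves $U''+vU'+\phi(U)=0$. Let $\chi(x)=1/(1+e^{2x})$. In the base game, $(\chi,0,1-\chi)$ is a solution with $v=2$. Along it, $g_1=8\chi(1-\chi)$ and $g_2=g_1-3\chi$.

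Let $\mathcal C^n$ be the Banach space of functions whose derivatives of order at most $n$, multiplied by $1+e^x$, are continuous and vanish at $\pm\infty$. We look for
$$
U=u^*+\chi(\mathbf e_1-u^*)+(Z_1,Z_2,-Z_1-Z_2),\qquad Z_i\in\mathcal C^2,\quad Z_1(0)=0.
$$
Since $\phi(u^*)=\phi(\mathbf e_1)=0$, the first two components of the wave equation define a smooth map of $(Z,v)$ into $(\mathcal C^0)^2$. This map and its derivative depend continuously on $(H,u^*)$. At the base game, with $u^*=\mathbf e_3$, $Z=0$ and $v=2$, the derivative is
$$
(Z,\dot v)\mapsto(L_1Z_1+\partial_2\phi_1\,Z_2+\dot v\chi',\ L_2Z_2),
$$
where $L_1=\partial^2+2\partial+8\chi(2-3\chi)$ and $L_2=\partial^2+2\partial+g_2$.

After conjugation by the weight, each $L_i$ has one positive and one negative characteristic root at each end. It is therefore Fredholm of index zero [17].

The kernel of $L_1$ is spanned by $\chi'$, and $\chi'(0)\ne0$. Its range is annihilated by $e^{2x}\chi'$, so it does not contain $\chi'$.

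The operator $\partial^2-1+g_1$ has the positive $L^2$ null function $e^x\chi$. Since $g_2<g_1$ and the essential spectrum is at most $-1$, the operator $\partial^2-1+g_2$ is strictly negative. A null function $Z$ of $L_2$ would give it the $L^2$ null function $e^xZ$. Hence $L_2$ is invertible.

The derivative is thus an isomorphism. For small $\omega$, the implicit function theorem gives a solution close to the base solution.

It remains to check that $U_i\ge0$. Suppose that $I$ is a maximal interval on which $U_i<0$. It is bounded above, since $u_i^*>0$. The function $W=e^{vx/2}U_i$ vanishes at the ends of $I$, and integration by parts gives
$$
\int_I -(W')^2+(g_i(U)-v^2/4)W^2=0.
$$
For $i=2$ this contradicts strict negativity, which survives small perturbations. For $i=3$ it is impossible by (4.1). For $i=1$, $\chi$ is small on $I$, hence so is $g_1(U)$, and it is again impossible.

### 4.3 Every wave favors strategy 1

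Suppose that $v\le0$. We first show that
$$
v^2\le4\max g_3. \tag{4.2}
$$
The positive function $W=e^{vx/2}U_3$ satisfies $W''=(v^2/4-g_3)W$. Near $-\infty$ we have $g_3<-1$ and $W\le e^{|vx|/2}$, which forces $W'>0$ there. If (4.2) failed, $W$ would be convex, and hence unbounded at $+\infty$. But $W\le1$ for $x\ge0$.

Now suppose that waves with $v\le0$ exist along a sequence of games with $\omega\to0$. By (4.1) and (4.2), $v\to0$. Let
$$
F(z)=\int_0^z7t(1-t)(t-3/7)\,dt,
$$
and fix $z_0<1$ with $F(z_0)>0$. Translate the waves so that $U_1(0)=1-z_0$. A subsequence converges locally in $C^2$ to a solution of $U''+\phi(U)=0$ for the base game.

By (4.1), $U_3''\ge8U_1^2U_3$. So $U_3$ is bounded and convex, hence constant. The constant is 0 because $U_1(0)>0$. Then $z=U_2$ satisfies
$$
z''=-F'(z),\qquad \tfrac12(z')^2+F(z)\ge F(z_0).
$$
We have $z''(0)<0$, and $F<F(z_0)$ on $[0,z_0)$. Therefore $z$ decreases through 0 in one of the two directions. This contradiction completes the proof of Theorem 2.1. ∎

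## 5 Lipschitz surfaces

A random set $\mathcal B$ is *$\theta$-sparse* if $\mathbb P(A\subset\mathcal B)\le\theta^{|A|}$ for every finite $A$. The union of two such sets is $2\sqrt\theta$-sparse.

The next construction is due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow [3]. Gracar and Stauffer [10] have used such surfaces to carry an infection.

Let $\mathcal B\subset\mathbb Z^n\times\mathbb Z$, with $n=1$ or $2$. A *witness of length $m$ over $u\in\mathbb Z^n$* is a self-avoiding path of $m$ sites with the following properties: its steps have sup norm 1, it ends at some $(u,j)$ with $0\le j<m$, and at least half of its sites are in $\mathcal B$.

If $\mathcal B$ is $\theta$-sparse, a union bound over paths and subsets of their sites gives
$$
\mathbb P(\text{there is a witness of length }m\text{ over }u)\le m\,26^m2^m\theta^{m/2}\le(104\sqrt\theta)^m. \tag{5.1}
$$
For $\theta=10^{-6}$, the sum over lengths at least $m$ is at most $8^{-m}$. These union bounds multiply for witnesses confined to disjoint sets.

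**Lemma 5.1.** *There is $F:\mathbb Z^n\to\{0,1,\dots,\infty\}$ such that $F(u)\ge m\ge1$ implies a witness of length at least $m$ over $u$. If $F$ is finite somewhere, then it is 1-Lipschitz in the sup norm and its graph avoids $\mathcal B$.*

*Proof.* Start anywhere at height $-1$. Allow a step from $(u,j)$ to $(u,j+1)$ when the latter site is in $\mathcal B$. For $j\ge0$, also allow a step to $(u',j-1)$ whenever $\|u'-u\|_\infty\le1$. Let $F(u)$ be one more than the highest level reachable over $u$.

The downward steps give the Lipschitz property, and the upward steps give $(u,F(u))\notin\mathcal B$. A shortest route to a reachable site of nonnegative height has more upward than downward steps. With its starting point removed, it is a witness. ∎

## 6 Launching implies persistence

In this section the game is arbitrary and $\varepsilon$ is fixed. The process starts from a translation invariant product measure with all densities positive. Let $X$ and $Y$ be sets of types. "An $X$" means an individual whose type is in $X$.

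### 6.1 The criterion

The *successors* of $(z,n)\in\mathbb Z^d\times\mathbb Z$ are the sites $(z+(j,0,\dots,0),\,n+1)$ with $|j|\le2$. We call $X$ *persistent* if there are $L,T>0$ and events $\mathcal G(z,n)$, $n\ge0$, with two properties.

- On $\mathcal G(z,n)$, there is an $X$ within distance $L$ of $Lz$ at all times in $[nT,(n+1)T]$.
- Let $\mathcal G(z,-1)$ be the sure event. The set $\mathcal B$ of sites at which $\mathcal G$ holds, but fails at some successor, is $10^{-6}$-sparse.

Apply Lemma 5.1 with time as the base and the first coordinate as the height. This gives a path along which $\mathcal G$ holds, so a persistent set satisfies
$$
\mathbb P(\text{no }X\text{ within distance }mL\text{ of }0\text{ at time }t)\le8^{-m}\quad\text{for all }t\ge0,\ m\ge1. \tag{6.1}
$$
The set of all types is trivially persistent.

Given $S$, $h$ and a unit vector $\nu$, call a configuration *seeded* if:

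- $B(0,S)$ is filled by one type from $X$;
- $B(0,400S)\setminus B(0,S)$ is filled by one type from $Y\setminus X$;
- there is no $X$ in $B(\sigma\nu,0.995\sigma)$ for $200S\le\sigma\le h$.

Nothing is assumed elsewhere. We say that $Y$ *launches* $X$ if, for every large integer $S$, there is $C$ with the following property. For all large $h$, all $\nu$ and every seeded initial configuration, some $E\in\mathcal F_{\sqrt h}$ satisfies
$$
\mathbb P(E)\ge\tfrac12,\qquad \mathbb P\big(E,\ \text{no }X\text{ visits }B(h\nu/2,h/4)\text{ by time }Ch\big)\le e^{-h^{1/3}}. \tag{6.2}
$$

**Theorem 6.1.** *If $Y$ is persistent and launches $X$, then $X$ is persistent.*

For the proof, let $r$ be large and put
$$
h=\sqrt r,\qquad s=(\log r)^{3/4},\qquad \ell=h/(100V),\qquad T=Kr,
$$
where $K$ is a large constant. A set of types is *$s$-dense* in a region if every point of the region is within distance $s$ of an individual of one of those types.

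### 6.2 One trial

**Lemma 6.2.** *Suppose that the distance from $y$ to the nearest $X$ is exactly $h$, and that $Y$ is $s$-dense in $B(y,h)$. For large $r$ there is $E\in\mathcal F_{2\sqrt h}$ with $\mathbb P(E)\ge h^{-1/10}$ and*
$$
\mathbb P\big(E,\ \text{no }X\text{ visits }B(y,3h/4)\text{ during }[3\ell,Ch]\big)\le2e^{-h^{1/3}}.
$$

*Proof.* Put a nearest $X$ at the origin and write $y=h\nu$. There is a $Y$ within distance $s$ of $2s\nu$. It lies in $B(y,h)$, so its type $j$ is not in $X$. Join it to $B(0,400S)$ by a nearest neighbor path of $O(s)$ sites. Let $\Lambda$ consist of this path and the sites of $B(0,401S)$.

Prescribe voter marks during $[0,1]$ that do three things in order. They copy $j$ along the path, spread it over $B(0,400S)\setminus\{0\}$, and spread the type at the origin over $B(0,S)$. Forbid all other marks into $\Lambda$. Since $S$ is fixed, this event has probability at least $e^{-Cs\log s}\ge h^{-1/20}$.

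Suppose that an $X$ is at $x\notin B(0,400S)$ at time 1. Follow its ancestral line until it reaches $\Lambda$ or time 0. Sites of $\Lambda\setminus B(0,400S)$ receive only type $j$. Hence the line stops at a site that held an $X$ initially, which lies outside $B(y,h)$.

If $x\in B(\sigma\nu,0.995\sigma)$ with $\sigma\le h$, the line has therefore moved at least $\sigma/200\ge|x|/400$. For large $S$, (3.1) shows that with probability at least $1/2$ no stopped influence line from such an $x$ moves this far. This event is independent of the marks into $\Lambda$.

Thus $\xi_1$ is seeded with probability at least $h^{-1/20}/2$. Now apply (6.2). A visit before time $3\ell$ requires a line to move distance $h/4$, and its probability is negligible by (3.2). ∎

### 6.3 Many trials

**Lemma 6.3.** *The following implications hold with probability tending to 1 as $r\to\infty$, uniformly in $y$ and in the initial configuration.*

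(i) *If $Y$ is $s$-dense in $B(y,4r)$ throughout $[0,3T]$, and there is an $X$ within $3r$ of $y$ throughout $[0,T]$, then there is an $X$ within $r$ of $y$ throughout $[T,2T]$.*

(ii) *If $Y$ is $s$-dense in $B(y,4r)$ throughout $[0,2T]$, and $X$ is $h$-dense in $B(y,r/4)$ at time 0, then there is an $X$ within $r$ of $y$ throughout $[0,T]$.*

*Proof.* Let $C\ge1$ be the constant in Lemma 6.2. Call a time *crowded* if $X$ is then $h$-dense in $B(y,r/4)$.

**Step 1. A crowded time.** Condition on $\mathcal F_t$, where $t$ is crowded. Choose at least $\sqrt h/4$ points $y_j\in B(y,r/4)$, at mutual distances at least $h^{3/2}$. Let $A_j$ be the event that at least one of the following happens:

- $Y$ fails to be $s$-dense in $B(y_j,5h)$ at some time in $[t,t+3\ell]$;
- this ball contains an $X$ at some time in $[t+3\ell,t+3\ell+Ch]$.

Sites change one at a time. So the ball cannot lose all its $X$'s before the first time at which it contains exactly one. If that stopping time exceeds $t+3\ell$, then $A_j$ occurs. Otherwise, at that time, the single $X$ lies on the boundary of a ball of radius $h$ that is contained in $B(y_j,5h)$ and has no $X$. Then either $A_j$ has already occurred or Lemma 6.2 applies. Hence
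$$
\mathbb P(A_j\mid\mathcal F_t)\ge h^{-1/10}/2.
$$

Localize each $A_j$ with $\rho=h^{3/2}/4$. This gives conditionally independent subevents, each of probability at least $h^{-1/10}/4$. So some $A_j$ occurs, except with probability $\exp(-ch^{2/5})$.

**Step 2. Renewal.** Fix an integer $t\le2T$. We claim that the following holds outside an event of probability $e^{-h^{1/4}}$.

$(*)$ Suppose that $Y$ is $s$-dense in $B(y,4r)$ throughout $[t,t+4\ell]$, and that there is an $X$ within $\rho\le3r$ of $y$ throughout $[t,t+\ell]$. Then there is an $X$ within $\max(\rho-h/4,\,r/2)$ of $y$ at some time in $[t+3\ell,t+2Ch]$.

Consider the times $t_i=t+2i\sqrt h$ in $[t,t+\ell]$. If one of them is crowded, Step 1 gives the conclusion. At a time $t_i$ that is not crowded, choose a point $y'$ at distance exactly $h$ from the nearest $X$, as follows.

- If the distance from $y$ to the nearest $X$ is at least $h$, take $y'$ on the segment joining them.
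- Otherwise take $y'\in B(y,r/4)$. Such a point exists by the intermediate value theorem.

In either case, a visit to $B(y',3h/4)$ gives the conclusion.

The event supplied by Lemma 6.2 at time $t_i$ is decided by time $t_{i+1}$. So the probability that all the trials are available and none of their events occurs is at most $(1-h^{-1/10})^{c\sqrt h}$. The probability that one occurs without the corresponding visit is at most $2\sqrt h\,e^{-h^{1/3}}$. This proves the claim.

**Step 3. Iteration.** With probability tending to 1, $(*)$ and the conclusion of Step 1 hold for all integers $t\le2T$. By (3.2) we may also assume that every influence line started in $B(y,4r)$ before time $3T$ moves less than $Vu$ in time $u$, for all $u\ge\ell$.

Suppose that $(*)$ produces a visit at time $t''$. The ancestral line of the visitor stays within $2V\ell=h/50$ of it during $[t''-2\ell,t'']$. Hence the hypothesis on $X$ in $(*)$ holds again, with
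$$
t'=\lceil t''-2\ell\rceil\in[t+\ell,\,t+2Ch],\qquad \rho'=\max(\rho-h/5,\ r/2+h).
$$
The same line stays within $\rho'+2VCh$ of $y$ throughout $[t,t'']$.

Starting from $\rho=3r$, we reach $\rho=r/2+h$ in at most $15r/h$ renewals. This takes time at most $30Cr\le T$. From then on there is always an $X$ within $r/2+h+2VCh\le r$ of $y$. This proves (i). For (ii), start with the visit provided by Step 1. ∎

### 6.4 The block construction

We now prove Theorem 6.1. Let $L_0,T_0,\mathcal G_0,\mathcal B_0$ come from the persistence of $Y$. Choose $r$ and $K$ so that $r/L_0$ and $T/T_0$ are integers. We place the site $(z,n)$ of this finer lattice at $(L_0z,T_0n)$.

A *row* is obtained by fixing all spatial coordinates but the first. A site is *good* if $\mathcal G_0$ holds there. An *open path* is a sequence of successors that avoids $\mathcal B_0$.

Goodness passes forward along an open path. It also passes between two open paths in a row when they meet or change order, since the next site of each is then a successor of the present site of the other.

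Put $s'=\lfloor s/4L_0\rfloor$. Call a site $(z,n)$ of the coarse lattice *regular* if the following hold during $[nT,(n+3)T]$.

**(R1)** In every row, each lattice line of slope $0$ or $\pm1$ that comes within $20r$ of $rz$ is followed, to within $\log^2r$ sites, by an open path.

**(R2)** Take any $s'$ of the slope 0 lines that are consecutive in the second coordinate. At each time, at least one of their paths is within $s'$ sites of its line.

To construct the paths, restrict $\mathcal B_0$ to a box of size $O(r)$ that contains these lines with a margin. Then apply Lemma 5.1 in each row, after shearing.

Failure of (R1) requires a witness of length at least $\log^2r$. Failure of (R2) requires $s'$ witnesses, in different rows, of length at least $s'$. The union bound for irregularity is therefore at most
$$
r^C\big(8^{-\log^2r}+8^{-(s')^2}\big),
$$
which tends to 0 because $(s')^2\ge c(\log r)^{3/2}$. These bounds multiply over disjoint boxes, and each box meets a bounded number of others. Hence the irregular sites are $\theta$-sparse, with $\theta\to0$ as $r\to\infty$.

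Define $\mathcal G(z,n)$ by three conditions.

(a) Every row within $7r$ of $rz$ contains an open path of good sites that crosses $[nT,(n+1)T]$, with first coordinate within $r$ of that of $rz$.

(b) $Y$ is $s$-dense in $B(rz,6r)$ throughout $[nT,(n+2)T]$.

(c) There is an $X$ within $r$ of $rz$ throughout $[nT,(n+1)T]$.

Suppose that $\mathcal G(z,n)$ holds and $(z,n)$ is regular. Measure the first coordinate from $rz$. In each row, the path of slope $1$ that starts near $-2r$ at time $nT$ crosses the path in (a), and so becomes good. For large $K$ it then crosses, to the right of $11r$, the path of slope $-1$ that ends near $-11r$ at time $(n+1)T$. The latter subsequently crosses all slope 0 paths within $10r$. All of these are therefore good from time $(n+1)T$ on. When $n=-1$, they are good from the start.

Together with (R2), this gives (a) and (b) at each successor. Condition (c) then follows, unless one of the implications in Lemma 6.3 fails or, for $n=-1$, the initial configuration is not crowded.

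These exceptional events have probability tending to 0. After localization they have range $O(r)$ in space and time. By the Markov property and the independence of the marks, they too form a $\theta$-sparse set with $\theta\to0$. Taking $r$ large proves that $X$ is persistent, with $L=r$. ∎

## 7 The spatial three strategy game

Fix an admissible game. We will prove the following.

**Proposition 7.1.** *For small $\varepsilon$, each set in the list*
$$
\{1,2,3\},\quad\{1,2\},\quad\{2\},\quad\{3\},\quad\{1\}
$$
*launches the next.*

*Proof of Theorem 2.2.* By Theorem 6.1, each type is persistent. The bound (6.1) and translation invariance give the lower bound on the densities.

The process is Feller, so every limit of Cesàro averages of its laws is stationary [15, Proposition I.1.8]. Such a limit is translation invariant and inherits (6.1). Each type is therefore present almost surely, and hence at infinitely many sites. ∎

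### 7.1 PDE lemmas

Solutions of (2.1) have measurable initial data with values in the simplex. With $g=\max_{i,u}|g_i(u)|$, they satisfy
$$
e^{-gt}e^{t\Delta}u_i(0)\le u_i(t)\le e^{gt}e^{t\Delta}u_i(0). \tag{7.1}
$$
Weak* convergence of initial data implies locally uniform convergence at positive times.

We use the spreading theorem of Aronson and Weinberger [1]. For either cubic in (P2), the solution started from $\frac12 1_{B(0,R)}$, with $R$ large, tends to 1 uniformly on $|x|\le vt$, for every $v$ less than the wave speed.

We also use an elementary *growth estimate*. Let $\varphi$ be the principal Dirichlet eigenfunction of a ball, with maximum 1 and eigenvalue less than $\kappa/2$. Suppose that $z>0$ on the closed ball, that $z>z_1$ initially, and that $z_t\ge\Delta z+\kappa z$ wherever $z\le z_0$. Then
$$
z(t)\ge\min(z_0,z_1e^{\kappa t/2})\,\varphi. \tag{7.2}
$$
This follows by considering a first point of contact.

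Write $M_i(x,t)=\int_{B(x,R)}u_i(t)$.

**Lemma 7.2.** *For all large $R$ and small $\eta$, there are integers $T_1\ge1$ and $T\ge2T_1$, and a number $\delta\in(0,\eta)$, such that every solution has the following properties.*

(a) *Let $(j,l,v)$ be $(1,3,\frac14)$ or $(3,2,1.97)$. If $M_j(0,0)\le\eta$, $T_1\le t\le2T_1$, $|x|\le vt+1$ and $M_l(x,t)\le2\delta$, then $M_j(x,t)\le\eta/2$.*

(b) *Suppose that $M_3(0,0)\ge\delta$, and that for each integer $t\in[T_1,T]$ there is $|x_t|\le2$ with $M_1(x_t,t)\le2\eta$. Then $M_3(x,T)\ge2\delta$ for all $|x|\le2$, and $M_1(0,0)\le\eta$.*

(c) *If $(M_1+M_2)(0,0)\ge\delta$, then $(M_1+M_2)(x,T)\ge2\delta$ for all $|x|\le2$.*

*Proof.* (a) First suppose that $u_l\equiv0$. By (7.1), $u_j(1)\le1/2$ on $B(0,R/2)$. By (P2) and the spreading theorem, there is $T_1$ for which the conclusion holds with $\eta/4$ in place of $\eta/2$.

If no small $\delta$ worked in general, a limit of counterexamples would have $M_l(x,t)=0$ and $M_j(x,t)\ge\eta/2$. By (7.1) it would have $u_l\equiv0$, which is a contradiction.

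(b) By (P4), there are $0<q'<q''<q$ and $\kappa>0$ with the following property. If $u_1\le\kappa$, then $g_3\ge\kappa$ for $u_3\le q''$, and $g_1\ge\kappa$ for $u_3\ge q'$. For large $R$ and small $\eta$, the hypothesis and (7.1) give $u_1\le\kappa$ on $B(0,R/2)\times[T_1+1,T]$.

Now apply (7.1) and (7.2) to $u_3$. After a time that does not depend on $T$, we have $u_3\ge q''\varphi$. In particular $u_3\ge q'$ on a ball whose radius is a fixed multiple of $R$. This gives the first conclusion for small $\delta$.

If $M_1(0,0)>\eta$, then (7.1) and (7.2) on the smaller ball make $u_1$ exceed $\kappa$ in bounded time. For large $T$ this is impossible.

(c) By (P3), we may apply (7.1) and (7.2) to $z=u_1+u_2$. The resulting lower bound at large times does not depend on $\delta$. Choose $\delta$ small and then $T$ large. ∎

Take $\tau$ and $\eta_0$ from Lemma 3.2 with $\mu=0$ and $\zeta=1/20$. Put $C_0=1+\log C_1$, where $C_1$ is the constant in (3.1) for $\mu=1$. Fix the constants in Lemma 7.2 so that $R\ge4C_0+d+2$ and $\eta\le\min(\eta_0,1)$, and put $\lambda=10^{-4}/T$. None of these depends on $\varepsilon$.

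### 7.2 Sheets

For $z\in\mathbb Z^d$ and an integer $n\ge0$, let $u$ be the solution of (2.1) started from $\xi_n$. There is an *error* at $(z,n)$ if
$$
\Big|\int_{B(x,R)}\big(\xi^i_{n+t}-u_i(t)\big)\Big|>\delta/2
$$
for some $i$, some $|x-z|\le3T+d$, and some multiple $t\le T$ of $\tau$.

Fix orthogonal unit vectors $\nu,\nu'$. A *sheet through $(z,n)$ in direction $\nu$* is a map
$$
x(\sigma,t)=z+\sigma\nu+f(\sigma,t)\nu',
$$
where $f(0,n)=0$ and $f$ is $\lambda$-Lipschitz in each variable. We require that, for every real $\sigma$ and integer $t\ge0$, there is no error at time $t$ within distance $d$ of $x(\sigma,t)$.

**Lemma 7.3.** *For every $A$ there is $L\ge1$ such that the following holds for small $\varepsilon$. Given $z,n,\nu$, there are events $W_m$, $m\ge1$, with these properties:*

- *$W_m$ is determined by the process during $[n-mL,n+mL]$;*
- *$\mathbb P(W_m\mid\mathcal F_{(n-mL)^+})\le e^{-AmL}$;*
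- *if no $W_m$ occurs, there is a sheet through $(z,n)$ in direction $\nu$.*

*Proof.* Let $J$ be large, and consider a possible error at $(z',n')$. Run a second process from $\xi_{n'}$, using only the marks into $B(z',J)$. It agrees with the true process except at sites that have an influence line leaving this ball.

The volume of these sites, in the region and at the times being tested, is determined by the same marks. By (3.1) its mean is at most $C'_\mu e^{-\mu J}$, for every $\mu$, with $C'_\mu$ independent of $\varepsilon$. An error forces this volume to exceed $\delta/8$, or the second process to deviate from $u$ by more than $3\delta/8$.

By Lemma 3.1, the error is thus contained in an event that depends only on $\xi_{n'}$ and the marks in $B(z',J)\times[n',n'+T]$, and whose conditional probability is at most
$$
\kappa=C''_\mu e^{-\mu J}+o(1)\qquad(\varepsilon\to0).
$$

The cell $(l_1,l_2,l_3)\in\mathbb Z^3$ consists of the points $(z+\sigma\nu+\sigma'\nu',\,t)$ with
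$$
|\sigma-l_1J/\lambda|\le J/\lambda,\qquad |t-n-l_2J/\lambda|\le J/\lambda,\qquad |\sigma'-l_3J|\le J.
$$
Call it bad if, at one of its integer times, there is an error within distance $d$ of it. There are at most $(C_dJ/\lambda)^3$ possible locations for such an error.

Among any $m$ cells, at least $m/216$ have congruent indices modulo 6. These are separated by $4J$ in space or in time. Choose an error in each. At least a fraction $1/T$ of the chosen errors have times congruent modulo $T$. For these, the bounds $\kappa$ multiply: by conditional independence at equal times, and by the Markov property at different times. Thus the bad cells are $\theta$-sparse, with
$$
\theta=\big((C_dJ/\lambda)^3\kappa^{1/T}\big)^{1/216}.
$$

Put $L=3J/\lambda$. Choose $\mu$ large, then $J$ large, then $\varepsilon$ small, so that $104\sqrt\theta\le e^{-AL}$. Let $W_m$ be the event that there is a witness of length $m$ over the origin. The probability bound is (5.1). If no $W_m$ occurs, then $F(0)=0$ in Lemma 5.1. Take $f$ to be the bilinear interpolation of $JF$. ∎

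On a sheet, write $m_i(\sigma,t)=\int_{B(x(\sigma,t),R)}\xi^i_t$. Call $(\sigma,t)$ *clear* if $m_1\le\eta$, and *active* if $m_3>\delta$. Lemma 7.2 gives three deterministic rules, in which $n\ge0$ is an integer and $t$ is a multiple of $\tau$.

**(I)** Let $(j,l,v)$ be $(1,3,\frac14)$ or $(3,2,1.97)$. If $m_j(\sigma,n)\le\eta$, $T_1\le t-n\le2T_1$ and $|\sigma'-\sigma|\le v(t-n)$, then $m_j(\sigma',t)\le\eta$ or $m_l(\sigma',t)>\delta$.

**(II)** If $(\sigma,n)$ is active and $(\sigma+1,n')$ is clear for all integers $n'\in[n+T_1,n+T]$, then $(\sigma+1,n+T)$ is active and $(\sigma,n)$ is clear.

**(III)** If $m_1+m_2\ge\delta$ at $(\sigma,n)$, then the same holds at $(\sigma+1,n+T)$.

Rule (I) can be iterated along any segment of duration at least $T_1$ and speed at most $v$ on which $m_l\le\delta$.

### 7.3 The 1's exterminate the 3's

A small density of 3's could later grow among the 2's, so we need to remove every individual.

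**Lemma 7.4.** *Let $\varepsilon$ be small, and suppose that $B(0,\rho)$ is filled by 1's at time 0. Put $t_1=\rho/1.9$. Outside an event of probability $Ce^{-c\rho}$, either a 2 is present in $B(0,3\rho)$ at some time in $[0,t_1]$, or $B(0,2\rho)$ is filled by 1's at time $t_1$.*

*Proof.* We may take $\rho$ large. Put $n_1=\lceil0.52\rho\rceil$ and $N=\lfloor t_1\rfloor-n_1\ge0.006\rho$.

Suppose that no 2 appears, and that a 3 is in $B(0,2\rho)$ at time $t_1$. For $n_1\le n<n_1+N$, let $z_n\in\mathbb Z^d$ be nearest to its ancestor at time $n$. Let $d_n$ be the diameter of its ancestral line during $[n,n+1]$.

By Lemma 3.3 and (3.1), we may assume that $|z_n|\le2.01\rho$ and $\sum d_n\le C_0N$. Then $d_n\le4C_0$ for at least $3N/4$ values of $n$. Also, $(z_n)$ belongs to a deterministic set of at most $C\rho^dC_*^N$ sequences, where $C_*$ depends only on $C_0$ and $d$.

Fix one such sequence. Suppose that more than half of the points $(z_n,n)$ have no sheet in the direction of $z_n$ (any fixed direction if $z_n=0$). Each of them has an event $W_m$, with its interval $[n-mL,n+mL]$. The Vitali covering lemma selects disjoint intervals with $\sum(6m_jL+1)\ge N/2$, so that $\sum m_jL\ge N/14$. By Lemma 7.3, the probability of this is at most
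$$
e^{-AN/28}\Big(1+\sum_{m\ge1}e^{-Am/2}\Big)^N.
$$
Choose $A$ so large that this is at most $(2C_*)^{-N}$. We may then assume that, for every sequence, at least half of the points have a sheet.

Consider such a sheet, and put $\sigma_0=-\min(|z_n|,1.97n)$. Since $1.97n\ge1.024\rho$, we have $|x(\sigma_0,0)|\le0.99\rho$, and so $m_3(\sigma_0,0)=0$. Let $t\in[n,n+1)$ be a multiple of $\tau$. There are no 2's in the balls along the segment from $(\sigma_0,0)$ to $(0,t)$. Rule (I) therefore gives $m_3(0,t)\le\eta$.

Call a position *hostile* if the unit ball around it contains volume at most $\eta_0$ of types other than 1. By the choice of $R$, the ancestral line is in a hostile position at a quarter or more of the multiples of $\tau$ in $[n_1,n_1+N)$.

Give each line of 3's a factor $e^{6\tau}$ for every time step that begins in a hostile position, and a factor $e^{-\tau/10}$ for every other step. By Lemma 3.2 and (P1), the total weight of the descendants of an individual is a supermartingale. So the expected number of lines of the kind just described is at most
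$$
C\rho^d\exp(N/10-6N/4).
$$
This proves the lemma. ∎

### 7.4 Four launches

We now prove Proposition 7.1. Start from a seeded configuration, and take a sheet through $(0,0)$ in direction $\nu$.

We will discard the events $W_m$, and certain failures of Lemmas 3.3 and 7.4 at scales $\rho\ge S$. A failure at scale $\rho$ is decided by time $C\rho$ and has probability at most $Ce^{-c\rho}$. For large $A$ and $S$, the total probability of the discarded events is at most $1/2$.

Let $E$ be the event that none of those decided by time $\sqrt h$ occurs. The remaining ones have total probability at most $Ce^{-c\sqrt h}$.

Put $\sigma^*=\lfloor h/2\rfloor$. To prove (6.2), it is enough to show that when no discarded event occurs, $B(x(\sigma^*,t),R)$ contains an $X$ for some $t\le\max(T,4)\sigma^*$. By the choice of $\lambda$, this ball lies in $B(h\nu/2,h/4)$.

**Case 1. $X=\{1,2\}$.** The ball at $(0,0)$ is filled by $X$. Apply rule (III) $\sigma^*$ times.

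**Case 2. $X=\{2\}$, with 1's around the seed.** The 1's run ahead and remove the 3's, and the 2's then advance through the 1's. Put
$$
\rho_j=S(202/201)^j,\qquad \sigma_j=200\rho_j,\qquad t_j=\sum_{i<j}\rho_i/1.9,
$$
and consider those $j$ for which $\sigma_j\le h/2$. Then $t_{j+1}\le202\rho_j/1.9<107\rho_j$, and
$$
B(\sigma_{j+1}\nu,\rho_{j+1})\subset B(\sigma_j\nu,2\rho_j).
$$

Initially $B(\sigma_j\nu,199\rho_j)$ has no 2's. By Lemma 3.3 and (P1), we may assume that $B(\sigma_j\nu,3\rho_j)$ has none until time $196\rho_j/1.8>108\rho_j$.

The ball $B(\sigma_0\nu,\rho_0)$ is initially filled by 1's. By Lemma 7.4 and induction, $B(\sigma_j\nu,2\rho_j)$ is filled by 1's at time $t_{j+1}$. By Lemma 3.3, we may then assume that $B(\sigma_j\nu,1.5\rho_j)$ has no 3's during $[t_{j+1},t_{j+1}+1000\rho_j]$. Likewise, we may assume that $B(0,300S)$ has no 3's until time $800S$.

For $\sigma_j\le\sigma\le\sigma_{j+1}$, we have $|x(\sigma,4\sigma)-\sigma_j\nu|\le1.2\rho_j$ and $800\rho_j\le4\sigma\le804\rho_j$. It follows that $m_3(\sigma,4\sigma)=0$ for all $0\le\sigma\le\sigma^*$. Since $(0,0)$ is clear, rule (I) shows that $(\sigma^*,4\sigma^*)$ is clear. Its ball has no 3's, so it contains 2's.

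**Case 3. $X=\{3\}$, with 2's around the seed.** By Lemma 3.3, we may assume that $B(\sigma\nu,\sigma/2)$ has no 3's until time $9\sigma$, for each integer $\sigma\in[200S,h]$. Hence $m_3(\sigma,t)=0$ whenever $200S\le\sigma\le\sigma^*$ and $t\le8\sigma$.

The points $(\sigma,0)$ with $0\le\sigma\le200S$ are clear. For larger $\sigma$, apply rule (I) along the segment from $(200S,0)$. It shows that $(\sigma,4\sigma)$ is clear.

For integer $\sigma\ge0$, let $n_\sigma$ be the first integer time $n$ at which $(\sigma,n)$ is active. Then $n_0=0$, and $n_\sigma>8\sigma\ge4(\sigma+1)$ if $\sigma\ge200S$. Thus, for every $\sigma<\sigma^*$, the index $\sigma+1$ is clear at some integer time no later than $n_\sigma$.

Suppose that $n_\sigma$ is finite and $n_{\sigma+1}>n_\sigma+T$. By rule (I), the index $\sigma+1$ is clear at all integer times in $[n_\sigma+T_1,n_\sigma+T]$. By rule (II), it is active at time $n_\sigma+T$, which is a contradiction. Hence $n_{\sigma^*}\le T\sigma^*$.

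**Case 4. $X=\{1\}$, with 3's around the seed.** Let $\sigma_0$ be the largest integer in $[0,\sigma^*]$ for which $(\sigma_0,0)$ is not clear. Then $\sigma_0\le S+R$. The ball at $(\sigma_0+1,0)$ is almost filled by 3's, and it overlaps the ball at $(\sigma_0,0)$. So $(\sigma_0,0)$ is active.

Put $n_{\sigma_0}=0$. For integer $\sigma>\sigma_0$, let $n_\sigma$ be the first integer $n\ge T_1$ at which $(\sigma,n)$ is not clear. Such an index is clear at time 0, so rule (I) shows that $(\sigma,n_\sigma)$ is active whenever $n_\sigma$ is finite.

Thus each $(\sigma,n_\sigma)$ is active and not clear. Rule (II) then forces $n_{\sigma+1}\le n_\sigma+T$. Hence $n_{\sigma^*}\le T\sigma^*$, and at that time the ball contains 1's. This completes the proof of Proposition 7.1. ∎

## 8 Derivation of the PDE limit

It remains to prove the lemmas of Section 3. In the first three arguments, constants do not depend on $\varepsilon$.

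Let $P_s$ be the transition operator of the walk that follows voter marks. For each fixed $s\in(0,1]$, there is a kernel $k_s\ge0$, not depending on $\xi$, such that
$$
\big|\mathbb E_\xi\Phi_i(x,\xi_s)-\phi_i(P_s\xi(x))\big|\le\sum_zk_s(z)\,\xi^i(x+z),\qquad \sum_zk_s(z)e^{\mu|z|}\le C\sqrt s+o(1). \tag{8.1}
$$

*Proof of (8.1).* Run coalescing walks backwards from the finitely many sites on which $\Phi_i$ depends. They meet a selection mark with probability at most $Cs$.

By transience, with probability $1-o(1)$ all coalescence occurs by time $\varepsilon$. At that time, again with probability $1-o(1)$, the walks are within $\varepsilon^{1/3}$ of $x$. By the local central limit theorem, $P_{s-\varepsilon}(y,\cdot)$ and $P_s(x,\cdot)$ are then $o(1)$ apart in total variation for each such position $y$.

We may therefore couple the walks with an ideal system, in which the classes of the limiting partition have independent endpoints with law $P_s(x,\cdot)$. The coupling does not depend on $\xi$. It fails with probability at most $Cs+o(1)$, counting a selection mark as a failure. In the ideal system, the mean of $\Phi_i$ is $\phi_i(P_s\xi(x))$.

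On the failure event both values are bounded. They vanish unless type $i$ is initially present in the influence set or at an ideal endpoint. Let $k_s(z)$ be a constant times the probability that the coupling fails and $x+z$ is one of these sites. The sum of $e^{\mu|z|}$ over these sites has bounded second moment, so the Cauchy–Schwarz inequality gives (8.1). The $O(\varepsilon^2)$ term for Death-Birth updating is absorbed in the same way. ∎

*Proof of Lemma 3.1.* By a subsequence argument, we may assume that $\xi_0\to u(0)$ weak*. By approximation, we may take $f\in C_c^\infty$. Then
$$
\langle\xi^i_t,f\rangle=\langle\xi^i_0,f\rangle+\int_0^t\big(\langle\xi^i_{t'},\mathcal L_\varepsilon f\rangle+\langle\Phi_i(\cdot,\xi_{t'}),f\rangle\big)\,dt'+N_t,
$$
where the martingale $N_t$ has variance $O(\varepsilon^{d-2})$. The drift is bounded, so the laws are tight for the weak* topology, and their limits have continuous paths.

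Subtract from $\langle\Phi_i(\cdot,\xi_{t'}),f\rangle$ its conditional mean given $\mathcal F_{t'-s}$. The differences are bounded, and they are uncorrelated at lags greater than $s$. Their time integral is therefore $O(\sqrt s)$ in $L^2$. By (8.1), every limit $u$ satisfies
$$
\mathbb E\Big|\langle u_i(t)-u_i(0),f\rangle-\int_0^t\big(\langle u_i(t'),\Delta f\rangle+\langle\phi_i(e^{s\Delta}u(t')),f\rangle\big)\,dt'\Big|\le C\sqrt s .
$$
Letting $s\to0$ shows that $u$ is a bounded weak solution of (2.1). Such a solution is unique, and it depends continuously on its initial data. ∎

*Proof of Lemma 3.2.* Give the individual and its descendants a new label $*$, with the same payoffs as $i$. Then $\phi_*(u)=u_*g_i(u)$. Let
$$
m(s)=\mathbb E\sum_xe^{\mu\nu\cdot x}\xi^*_s(x).
$$
The forward equation gives $|m'|\le Cm$. Applying (8.1) to the label $*$, we obtain
$$
m'(s)\le\mu^2m(s)+\sum_xe^{\mu\nu\cdot x}P_s(x,0)\,g_i(P_s\xi_0(x))+C\sqrt s+o(1).
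$$
By bounded convergence,
$$
m(\tau)\le1+(\mu^2+\max g_i)\tau+C\tau^{3/2}+o(1).
$$
This proves the first assertion for small $\tau$.

For the second, replace $g_i(P_s\xi_0(x))$ by $g_i(\mathbf e_1)$. By the Cauchy–Schwarz inequality, the sum changes by at most
$$
C\big(P_{2s}(1-\xi_0^1)(0)\big)^{1/2}\le C\min\{1,\ (s^{-d/2}\eta_0+s)^{1/2}\}+o(1).
$$
Choose $\tau$ small, and then $\eta_0$ small. ∎

*Proof of Lemma 3.3.* Put $\mu=v/2$, and choose $\zeta>0$ so that $\mu^2+\max g_i+\zeta\le(1-2\zeta)\mu v$. Consider one individual at the origin, and a multiple $t\le D/v+\tau$ of $\tau$. By iterating Lemma 3.2, the expected number of its descendants at time $t$ with $\nu\cdot x\ge(1-\zeta)D$ is at most $Ce^{-\zeta\mu D}$.

A fixed finite number of these half-spaces cover $\{|x|\ge D\}$. A descendant that reaches this set between two multiples of $\tau$ remains there until the next one, with probability bounded below for fixed $\varepsilon$. Hence the probability of reaching distance $D$ by time $D/v$ is at most $Ce^{-cD}$. Summing over the initial individuals gives the result. ∎

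## References

[1] Aronson, D. G. and Weinberger, H. F. (1978). Multidimensional nonlinear diffusion arising in population genetics. *Adv. Math.* **30**, 33–76.

[2] Cox, J. T., Durrett, R. and Perkins, E. A. (2013). Voter model perturbations and reaction diffusion equations. *Astérisque* **349**.

[3] Dirr, N., Dondl, P. W., Grimmett, G. R., Holroyd, A. E. and Scheutzow, M. (2010). Lipschitz percolation. *Electron. Commun. Probab.* **15**, 14–21.

[4] Durrett, R. (2002). Mutual invadability implies coexistence in spatial models. *Mem. Amer. Math. Soc.* **156**.

[5] Durrett, R. (2009). Coexistence in stochastic spatial models. *Ann. Appl. Probab.* **19**, 477–496.

[6] Durrett, R. (2014). Spatial evolutionary games with small selection coefficients. *Electron. J. Probab.* **19**. arXiv:1406.5876.

[7] Durrett, R. and Levin, S. (1994). The importance of being discrete (and spatial). *Theor. Pop. Biol.* **46**, 363–394.

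[8] Durrett, R. and Neuhauser, C. (1994). Particle systems and reaction-diffusion equations. *Ann. Probab.* **22**, 289–333.

[9] Durrett, R. and Swindle, G. (1994). Coexistence results for catalysts. *Probab. Theory Related Fields* **98**, 489–515.

[10] Gracar, P. and Stauffer, A. (2019). Multi-scale Lipschitz percolation of increasing events for Poisson random walks. *Ann. Appl. Probab.* **29**, 376–433.

[11] Hofbauer, J., Hutson, V. and Vickers, G. T. (1997). Travelling waves for games in economics and biology. *Nonlinear Anal.* **30**, 1235–1244.

[12] Hofbauer, J. and Sigmund, K. (1998). *Evolutionary Games and Population Dynamics.* Cambridge University Press.

[13] Hutson, V. C. L. and Vickers, G. T. (1992). Travelling waves and dominance of ESS's. *J. Math. Biol.* **30**, 457–471.

[14] Imhof, L. A., Fudenberg, D. and Nowak, M. A. (2005). Evolutionary cycles of cooperation and defection. *Proc. Natl. Acad. Sci. USA* **102**, 10797–10800.

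[15] Liggett, T. M. (1985). *Interacting Particle Systems.* Springer.

[16] Ohtsuki, H. and Nowak, M. A. (2006). The replicator equation on graphs. *J. Theor. Biol.* **243**, 86–97.

[17] Palmer, K. J. (1984). Exponential dichotomies and transversal homoclinic points. *J. Differential Equations* **55**, 225–256.

[18] Zeeman, E. C. (1980). Population dynamics from game theory. In *Global Theory of Dynamical Systems*, Lecture Notes in Math. **819**, Springer.
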